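\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{1\!\!1}
\newcommand{\WeH}{W_{\rm eH}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The exponentiated Hencky-logarithmic strain energy.\\
Short proofs of planar polyconvexity, coercivity and existence of minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the exponentiated Hencky energies
\[
\WeH(F)=\frac{\mu}{k}\,e^{k\,\|\dev_n\log U\|^2}
+\frac{\kappa}{2\widehat k}\,e^{\widehat k\,[\tr(\log U)]^2},
\qquad U=\sqrt{F^TF},\quad \det F>0 .
\]
Neff, Lankeit, Ghiba, Martin and Steigmann proved that they are polyconvex for
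$n=2$, $k\geq\frac13$, $\widehat k\geq\frac18$. Ghiba, Neff and \v{S}ilhav\'y
shortened the proof and reached $k\geq\frac14$. We verify polyconvexity in the
larger range directly from the definition. The ratio of the principal stretches
is treated as an independent variable, tied to $F$ by a single inequality. One
scalar second derivative, the triangle inequality and the Cauchy--Schwarz
inequality then suffice. Coercivity, for every exponent and in every dimension,
follows by completing a square, and the existence theorem is recovered in full.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

For a shear modulus $\mu>0$, a bulk modulus $\kappa>0$ and parameters
$k,\widehat k>0$, Neff, Ghiba and Lankeit \cite{PartI} proposed the stored energy
\begin{equation}\label{energy}
\WeH(F)=\begin{cases}
\dfrac{\mu}{k}\,e^{k\,\|\dev_n\log U\|^2}
+\dfrac{\kappa}{2\widehat k}\,e^{\widehat k\,[\tr(\log U)]^2}
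&\text{if }\det F>0,\\[2mm]
+\infty&\text{if }\det F\leq0 .
\end{cases}
\end{equation}
Up to a constant it approximates Hencky's quadratic energy at small strains, but
it has better convexity and growth properties. The main theorem of \cite{PartII}
states that $\WeH$ is polyconvex for $n=2$, $k\geq\frac13$ and
$\widehat k\geq\frac18$. It is accompanied there by a coercivity estimate and an
existence theorem. The purpose of this note is to simplify the proofs.

\subsection{Polyconvexity}\label{earlier}

Following Ball \cite{Ball}, we call $W:\R^{2\times2}\to\R\cup\{+\infty\}$
polyconvex if $W(F)=P(F,\det F)$ for some convex function
$P:\R^{2\times2}\times\R\to\R\cup\{+\infty\}$.

The proof in \cite{PartII} writes the isochoric term as a function of
$(\tr U,\det U)$. It analyses the Hessian of this function, extends the function
beyond its non-convex domain, obtains monotonicity from the sum of squared
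logarithms inequality, and concludes by Steigmann's criterion.

The simplest earlier proof known to us, and the work closest to ours, is due to
Ghiba, Neff and \v{S}ilhav\'y \cite{GNS}. It covers $k\geq\frac14$, and it is
also the source of the sufficiency part of the general criterion in \cite{MGN}.
It starts from the identity $\lambda_1/\lambda_2=\lambda_1^2/\det F$ for the
singular values $\lambda_1\geq\lambda_2$, and from the convexity of
$t\mapsto e^{a\log^2t}$ for $a\geq\frac18$, found in \cite{PartI}. It then uses
\begin{itemize}
\item[i)] the convexity of $(x,y)\mapsto x^2/y$, obtained from the Hessian matrix;
\item[ii)] the convexity of $F\mapsto\lambda_1$, derived there from von Neumann's
trace inequality;
\item[iii)] a monotone composition of i) and ii), which shows that
$\lambda_1^2/\det F$ is polyconvex;
\item[iv)] a second composition lemma, for increasing convex functions on
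$[1,\infty)$ applied to polyconvex functions.
\end{itemize}
Step iv) tacitly includes an extension. Once $\det F$ is replaced by a free
variable $\delta$, the quotient $\lambda_1^2/\delta$ can fall below $1$, and the
outer function has to be continued there by a constant.

\subsection{Approach of this paper}

We keep the two starting points of \cite{GNS}, but we do not substitute the
quotient into the energy. In the variables $t=\lambda_1/\lambda_2$ and
$\delta=\lambda_1\lambda_2$ the energy is already convex. We leave it in this
form, relax the relation $\lambda_1=\sqrt{t\,\delta}$ to
\begin{equation}\label{distortion}
\lambda_1\leq\sqrt{t\,\delta},
\end{equation}
and minimize over $t$. Steps i)--iv) are thereby replaced by the single line
\eqref{key} and an infimum (Theorem \ref{main}). No Hessian matrix, composition
rule or extension occurs, and the same formula covers both terms of the energy
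and the constraint $\det F>0$.

For coercivity, \cite{GNS} relies on \cite{PartII}, where a chain of lemmas uses a
Taylor expansion, case distinctions on the stretches and Young's inequality. By
estimating $\log\lambda_i$ instead of $\lambda_i$ we need only one completed
square (Theorem \ref{coercive}). Existence then follows by Ball's method
(Theorem \ref{existence}).

The parameter range is that of \cite{GNS}, and the tools are classical. The set
\eqref{distortion} is essentially the epigraph of the function
$\lambda_1^2/\delta$ of \cite{GNS}, so both proofs rest on the same geometric
fact. With $\delta=\det F$ it is the distortion inequality of quasiconformal
analysis, whose connection with polyconvexity is exploited, for instance, by
Gehring and Iwaniec \cite{GI}. Minimizing over an auxiliary variable is a standard
device of convex analysis \cite[\S5]{Rockafellar}. What we add is the shorter
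route. Apart from textbook facts on Sobolev spaces and weak convergence in
Section \ref{static}, everything used is proved below.

\subsection{Notation}

We write $\R_+=(0,\infty)$ and $\dev_nX=X-\frac1n\tr(X)\,\id$, where $\id$ is the
identity matrix. The singular values $\lambda_1\geq\dots\geq\lambda_n$ of
$F\in\R^{n\times n}$ are the eigenvalues of $U=\sqrt{F^TF}$. The Frobenius norm is
$\|F\|=(\sum_i\lambda_i^2)^{1/2}$, and the operator norm is
$|F|=\max_{\|v\|=1}\|Fv\|=\lambda_1$.

\section{Preliminary results}

For $a>0$ let $f_a(t)=e^{a\log^2t}$, $t\in\R_+$. Clearly $f_a$ decreases on
$(0,1]$ and increases on $[1,\infty)$.

\begin{lemma}[cf.\ \cite{PartI}]\label{scalar}
The function $f_a$ is convex on $\R_+$ if and only if $a\geq\frac18$.
\end{lemma}
\begin{proof}
With $s=\log t$ we have
\[
\frac{t^2f_a''(t)}{2a\,f_a(t)}=2as^2-s+1
=\Big(1-\frac s2\Big)^2+2\Big(a-\frac18\Big)s^2 .
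\]
This is non-negative for all $s$ if $a\geq\frac18$, and negative at $s=2$
otherwise.
\end{proof}

If $n=2$ and $\det F>0$, then $\dev_2\log U$ has the eigenvalues
$\pm\frac12\log(\lambda_1/\lambda_2)$, and $\tr(\log U)=\log\det F$. Hence
\begin{equation}\label{split}
\WeH(F)=g\Big(\frac{\lambda_1}{\lambda_2}\Big)+h(\det F),\qquad
g:=\frac{\mu}{k}\,f_{k/2},\qquad h:=\frac{\kappa}{2\widehat k}\,f_{\widehat k}.
\end{equation}

\section{Polyconvexity in plane elastostatics}

\subsection{The main polyconvexity statement}

\begin{theorem}[Planar polyconvexity]\label{main}
Let $n=2$, $\mu,\kappa>0$, $k\geq\frac14$ and $\widehat k\geq\frac18$. Then
$\WeH:\R^{2\times2}\to\R\cup\{+\infty\}$ is polyconvex.
\end{theorem}

\begin{proof}
For $F\in\R^{2\times2}$ put $P(F,\delta)=+\infty$ if $\delta\leq0$, and
\begin{equation}\label{defP}
P(F,\delta)=\inf\big\{\,g(t)+h(\delta)\;:\;t>0,\ |F|\leq\sqrt{t\,\delta}\,\big\}
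\qquad\text{if }\delta>0 .
\end{equation}
For $\delta=\det F>0$ the constraint reads $t\geq\lambda_1/\lambda_2$. Since $g$
increases on $[1,\infty)$, the infimum is attained at $t=\lambda_1/\lambda_2$.
Thus $P(F,\det F)=\WeH(F)$ for every $F$, by \eqref{split}.

To see that $P$ is convex, it suffices to consider the half-space $\delta>0$. Let
$(F,t,\delta)=\sum_{i=1}^2\theta_i\,(F_i,t_i,\delta_i)$ be a convex combination of
two triples admissible in \eqref{defP}. It is again admissible, because the
triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{key}
|F|\;\leq\;\sum_i\theta_i\,|F_i|\;\leq\;
\sum_i\sqrt{\theta_it_i}\,\sqrt{\theta_i\delta_i}\;\leq\;\sqrt{t\,\delta}.
\end{equation}
As $g$ and $h$ are convex by Lemma \ref{scalar}, it follows that
\[
P(F,\delta)\leq g(t)+h(\delta)\leq\sum_i\theta_i\,\big[g(t_i)+h(\delta_i)\big].
\]
The infimum over $t_1$ and $t_2$ yields
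$P(F,\delta)\leq\sum_i\theta_i\,P(F_i,\delta_i)$.
\end{proof}

\subsection{Lower semicontinuity and sharpness}

\begin{remark}[Lower semicontinuity]\label{lsc}
By the monotonicity of $g$ on either side of $1$, the infimum in \eqref{defP}
equals $g(\max\{1,|F|^2/\delta\})+h(\delta)$. So $P$ is continuous for
$\delta>0$, and $P(F,\delta)\geq h(\delta)\to\infty$ as $\delta\searrow0$. Hence
$P$ is non-negative and lower semicontinuous on all of $\R^{2\times2}\times\R$.
\end{remark}

\begin{remark}[Sharpness]\label{sharp}
For $F_t={\rm diag}(t,1)$, $t>0$, the pair $(F_t,\det F_t)$ is affine in $t$.
Polyconvexity therefore forces $t\mapsto\WeH(F_t)=g(t)+h(t)$ to be convex. If this
holds for all $\mu,\kappa>0$, we may let either modulus tend to zero and find that
$f_{k/2}$ and $f_{\widehat k}$ are convex. Thus no smaller bounds on $k$ and
$\widehat k$ work for all moduli. It also follows that the convexity of $f_a$, the
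only step of our proof that needs calculus, is itself a consequence of the theorem.
\end{remark}

\section{Unconditional coercivity}

\begin{theorem}[Coercivity for every exponent]\label{coercive}
Let $n\in\mathbb N$, $\mu,\kappa,k,\widehat k>0$ and $1\leq q<\infty$. Put
$a=\min\{k,\widehat k\}$ and $c=\min\{\mu/k,\,\kappa/(2\widehat k)\}$. Then
\[
\WeH(F)\;\geq\;c\,n^{-q/2}\,e^{-q^2/a}\,\max\big\{\|F\|,\|U-\id\|\big\}^q
\qquad\text{for all }F\in\R^{n\times n}.
\]
\end{theorem}

\begin{proof}
We may assume $\det F>0$. Let $m=\max\{\|\dev_n\log U\|,|\tr(\log U)|\}$. Since
$\log\lambda_i-\frac1n\tr(\log U)$ is an eigenvalue of $\dev_n\log U$, we have
$\log\lambda_i\leq2m$. So $1$ and all $\lambda_i$ lie in $(0,e^{2m}]$, and both
$\|F\|$ and $\|U-\id\|$ are at most $\sqrt n\,e^{2m}$. On the other hand,
$(am-q)^2\geq0$ gives
\[
\WeH(F)\geq c\,e^{am^2}\geq c\,e^{-q^2/a}\,(e^{2m})^q.\qedhere
\]
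\end{proof}

This is the estimate of \cite{PartII}, with an explicit factor and without the
additive constant. In particular, a bound on
\[
I(\varphi)=\int_\Omega\WeH(\nabla\varphi(x))\,dx
\]
implies a bound on $\|\nabla\varphi\|_{L^q(\Omega)}$ for each $1\leq q<\infty$.

\section{The static problem in the planar case}\label{static}

We use the classical weak continuity of the Jacobian \cite{Ball},
\cite[Theorem 8.20]{Dacorogna}: if $\Omega\subset\R^2$ is bounded and open, $2<p<\infty$
and $\varphi_j\rightharpoonup\varphi$ in $W^{1,p}(\Omega,\R^2)$, then
$\det\nabla\varphi_j\rightharpoonup\det\nabla\varphi$ in $L^{p/2}(\Omega)$.

\begin{theorem}[Existence of minimizers]\label{existence}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let
$\Gamma_D\neq\emptyset$ be relatively open in $\partial\Omega$. Let $\mu,\kappa>0$,
$k\geq\frac14$, $\widehat k\geq\frac18$ and $1\leq q<\infty$. If
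$\varphi_0\in W^{1,q}(\Omega,\R^2)$ and $I(\varphi_0)<\infty$, then $I$ attains its
minimum on
\[
\mathcal A=\{\varphi\in W^{1,q}(\Omega,\R^2):\ \varphi=\varphi_0\text{ on }\Gamma_D\}.
\]
Every minimizer belongs to $W^{1,p}(\Omega,\R^2)$ for all $1\leq p<\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{coercive} and the Sobolev embedding, a $W^{1,1}$-map of finite
energy lies in $W^{1,p}$ for every finite $p$. This proves the last claim, and it
allows us to assume $q=4$.

A minimizing sequence $(\varphi_j)$ is bounded in $W^{1,4}$, by Theorem
\ref{coercive} and Poincar\'e's inequality for $\varphi_j-\varphi_0$. Since
$\mathcal A$ is a closed affine subspace, a subsequence converges weakly to some
$\varphi\in\mathcal A$. Along it,
$(\nabla\varphi_j,\det\nabla\varphi_j)\rightharpoonup(\nabla\varphi,\det\nabla\varphi)$
in $L^2$. With $P$ from \eqref{defP}, the functional
$(F,\delta)\mapsto\int_\Omega P(F,\delta)\,dx$ is convex on $L^2$. It is strongly
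lower semicontinuous by Remark \ref{lsc} and Fatou's lemma, and hence, being
convex, weakly lower semicontinuous. Therefore
$I(\varphi)\leq\liminf_jI(\varphi_j)=\inf_{\mathcal A}I$.
\end{proof}

\section{Summary and open problems}

The three results of \cite{PartII} have been obtained as follows.
\begin{itemize}
\item Planar \textbf{polyconvexity}, in the range $k\geq\frac14$,
$\widehat k\geq\frac18$ of \cite{GNS}, comes from Lemma \ref{scalar} and the line
\eqref{key}.
\item \textbf{Coercivity}, for all exponents, dimensions and positive parameters,
comes from $(am-q)^2\geq0$.
\item \textbf{Existence} of planar minimizers follows from these two by the direct
method.
\end{itemize}
Remark \ref{sharp} concerns all moduli at once. The exact range of polyconvexity
for a prescribed ratio $\kappa/\mu$ is not determined here. The proof of Theorem
\ref{main} does not carry over to $n=3$, where the isochoric term of
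\eqref{energy} is not even rank-one convex \cite{PartI}.

\end{document}
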